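\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Cr}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}:}

\begin{document}

\title{Statistics of Poincar\'e recurrences for super-critical circle maps:
a criterion for the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For mixing circle maps with quadratic critical points and negative Schwarzian
derivative, we give a necessary and sufficient condition for the spectrum of
return times to be $e^{-t}$ at every non-periodic point. The condition is weaker
than growth of the derivatives along the critical orbits, and it still produces an
absolutely continuous invariant measure. For the sine-circle map, the exponential
law conjectured by Buri\'c, Rampioni and Turchetti holds when the rotation interval
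has noble endpoints, and for most $\Omega$ when $k$ is large. It fails for almost
every rotation interval.
\end{abstract}

\section{Introduction}

The law of the first return to a small set separates regular from chaotic motion.
For circle homeomorphisms it is discrete and is governed by the continued fraction
of the rotation number \cite{CdF}. For strongly mixing systems it is exponential
\cite{HSV}. Here we determine when the exponential law holds at all non-periodic
points of a non-invertible smooth circle map.

Let $T$ be a map of $S^1=\mathbb R/\mathbb Z$ and let $m$ be Lebesgue measure. For
an interval $A$ we write $|A|=m(A)$, and $m_A$ for the normalized restriction of $m$
to $A$. The return time, its mean and its distribution are
\begin{equation}
\begin{gathered}
\tau_A(x)=\min\{n\ge1:T^nx\in A\},\qquad
\langle\tau_A\rangle=\int\tau_A\,dm_A,\\
F_A(t)=m_A\big(\tau_A>t\langle\tau_A\rangle\big).
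\end{gathered}
\end{equation}
We say that the spectrum at $\theta$ is $F_\theta$ if, along every nested sequence
of open intervals $A\ni\theta$ with $|A|\to0$, the means are eventually finite and
$F_A(t)\to F_\theta(t)$ for all $t>0$.

For multimodal maps with an absolutely continuous invariant probability, the
exponential law is known at almost every point \cite{BSTV,BT}. For uniformly
expanding maps it is known at every non-periodic point, with a modified law at the
periodic ones \cite{AFV}. In the presence of a critical point, periodic points have
been treated under a summability condition and a restriction on the critical orbit
\cite{FFT}. The results known to us that cover \emph{every} point of such a map
concern unimodal maps with a finite critical orbit \cite{BF,DT}. All these works
give sufficient conditions, and take the invariant measure as the reference measure.

Our motivation is the sine-circle map
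\begin{equation}\label{sine}
T_{k,\Omega}(\theta)=\theta+\Omega+\frac{k}{2\pi}\sin2\pi\theta .
\end{equation}
Buri\'c, Rampioni and Turchetti \cite{BRT} studied its return times numerically.
They conjectured that for $k=1+\epsilon$, at any point of a quasi-periodic or
chaotic orbit, the number of return times grows as the interval shrinks, their
distribution becomes continuous, and the limit with respect to Lebesgue measure is
exponential.

The results are as follows. For mixing maps with negative Schwarzian derivative and
any number of quadratic critical points, $F_\theta(t)=e^{-t}$ at every non-periodic
point if and only if no iterate maps a small neighbourhood of a critical point into
a comparable neighbourhood of the same point (section 3). The critical orbits may be
recurrent, and no rate of growth or of recurrence is assumed. The same condition
gives an absolutely continuous invariant probability. For this class of maps that
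extends the large derivatives theorem of \cite{BRSS}. For the family (\ref{sine}),
the conjectured law holds at some parameters arbitrarily close to the critical line
$k=1$, and fails at a quasi-periodic point at others (section 4.1). For large $k$ it
holds for most $\Omega$ (section 4.2). The proofs are in the Appendix.

\section{Dynamical properties of the maps}

\subsection{Mixing maps and the escape condition}

Let $\mathcal A$ be the class of $C^3$ maps $T:S^1\to S^1$ such that
\begin{itemize}
\item the critical set $\Cr$ has $d\ge1$ points, and $D^2T\ne0$ on $\Cr$;
\item the Schwarzian derivative $ST$ is negative outside $\Cr$;
\item every interval has an iterate equal to $S^1$.
\end{itemize}
For $k>1$ the map (\ref{sine}) has the first two properties. Indeed, with
$u=k\cos2\pi\theta$ one finds $ST=-2\pi^2(3k^2+2u-u^2)/(1+u)^2<0$.

Write $B(c,r)=(c-r,c+r)$. A critical point $c$ satisfies the \emph{escape condition}
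if
\begin{quote}
(E) for every $K$ there is $r_0>0$ such that $T^nB(c,r)\not\subset B(c,Kr)$ for all
$r<r_0$ and all $n\ge1$.
\end{quote}
We say that $T$ satisfies (E) if all its critical points do.

The condition is related to Rivera-Letelier's backward contraction \cite{RL,BRSS}.
Backward contraction constrains the passage from any critical point to any other,
whereas (E) constrains only the returns of a critical point to itself. For instance,
(E) holds at every non-recurrent critical point, even one that is mapped onto another
critical point.

\subsection{Weakly super-critical region}

For $k>1$ the rotation numbers of (\ref{sine}) fill an interval
$[\omega_-,\omega_+]$. It depends continuously on the parameters and is never a single
irrational number \cite{Boy}. Every non-degenerate compact interval occurs
\cite[\S1.1]{CGP}. For $k\ge2\pi$ the interval contains two integers. It follows that
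$k\to1$ when the rotation interval shrinks to an irrational number.

Suppose that $\omega_-<\omega_+$ are irrational. Then $T$ is topologically mixing
\cite{CGP}. So an image of any interval contains periodic points with different
rotation numbers, later images cover the circle, and $T\in\mathcal A$. For almost
every pair $(\omega_-,\omega_+)$ there is an absolutely continuous invariant
probability \cite[Theorem B]{CGP}.

Let $c$ be the local maximum of $T$, and let $c^*$ be the next point to its right at
which the lift takes the same value. The \emph{upper map} $T_+$ is constant on
$P=[c,c^*]$ and equals $T$ elsewhere. It is monotone, with rotation number
$\omega_+$. The orbit of $c$ never returns to $P$, so it is quasi-periodic.

Let $a_i$ and $q_i$ be the partial quotients and denominators of $\omega_+$, with
$q_0=1$ and $q_{i+1}=a_{i+1}q_i+q_{i-1}$. Put $P_n=T_+^{-n}P$. We use the following
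estimate of Graczyk \cite{Gr}, quoted in \cite[\S2.4]{CGP}:
\begin{equation}\label{graczyk}
\frac{|P_{q_i}|}{\dist(P_{q_i},c)}\longrightarrow\infty
\qquad\text{as $i\to\infty$ through even values.}
\end{equation}

\subsection{Strongly super-critical region}

Takahasi \cite{Tak} proved that there are $\chi>0$ and sets $\Delta_k\subset[0,1)$,
with $m(\Delta_k)\to1$ as $k\to\infty$, such that
\begin{equation}\label{takahasi}
|DT_{k,\Omega}^n(T_{k,\Omega}c)|\ge(k/2\pi)^{\chi n}
\qquad(\Omega\in\Delta_k,\ c\in\Cr,\ n\ge1).
\end{equation}

\section{Return times for mixing maps}

\begin{theorem}\label{main}
For $T\in\mathcal A$ the following are equivalent.
\begin{enumerate}
\item[(i)] $F_\theta(t)=e^{-t}$ at every non-periodic point $\theta$.
\item[(ii)] For every $c\in\Cr$, $\ \max_n m_A(\tau_A=n)\to0$ as the length of the
open interval $A\ni c$ tends to zero.
\item[(iii)] $T$ satisfies {\rm(E)}.
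\end{enumerate}
When they hold and $\theta$ has least period $p$, the intervals $A=B(\theta,r)$
satisfy
\[
\lim_{r\to0}F_A(t)=\vartheta e^{-\vartheta t}\quad(t>0),\qquad
\vartheta=1-|DT^p(\theta)|^{-1}.
\]
\end{theorem}

Thus two parts of the conjecture of \cite{BRT} are equivalent: if the distribution
becomes continuous at the critical points, it is exponential at all non-periodic
points. The number of distinct return times then tends to infinity at these points.

The law at periodic points has the form reported in \cite{BRT}. It holds on the
critical orbits too. There, the invariant reference measure used in \cite{BF,DT}
gives a different constant.

Write $\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$. The implication from (iii) to (i) rests
on the next result.

\begin{theorem}\label{acip}
Let $T\in\mathcal A$ satisfy {\rm(E)}. Then $T$ has an absolutely continuous
invariant probability $\mu$ with the following properties.
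\begin{enumerate}
\item[(a)] There are $C,\gamma>0$ such that $\mu\ge m/C$ and $\mu(A)\le C|A|^\gamma$
for all intervals $A$.
\item[(b)] For all $\epsilon,\xi>0$ there is $C$ such that $\|T^n_*m_J-\mu\|\le\xi$
for every interval $J$ and every $n\ge C|J|^{-\epsilon}$.
\item[(c)] Let $h(A)$ be the least integer $n$ with $\mu(\tau_A>n)\le e^{-1}$. Then
$\mu(\tau_A>t\,h(A))\to e^{-t}$ as $|A|\to0$, uniformly in the position of $A$.
\end{enumerate}
\end{theorem}

For interval maps, the invariant measure and its mixing properties were obtained in
\cite{BRSS,RLS} under the hypothesis of the next proposition.

\begin{proposition}\label{LD}
If $T\in\mathcal A$ and $|DT^n(Tc)|\to\infty$ for every $c\in\Cr$, then $T$ satisfies
{\rm(E)}. Hence its spectrum is $e^{-t}$ at every non-periodic point.
\end{proposition}

In particular the conclusion holds for every Collet--Eckmann map in $\mathcal A$.

The proofs in \cite{BRSS,RLS} use backward contraction between different critical
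points, which (E) does not provide. We replace it by two devices. Lemma~\ref{short}
is a Koebe principle with no bound on the number of critical points met, valid at the
price of changing the iterate. Lemma~\ref{size} constructs a notion of size for
intervals that $T$ never decreases.

\section{Return times for the sine-circle map}

\subsection{Quasi-periodic route}

A number is \emph{noble} if its partial quotients are eventually equal to $1$, like
those of the golden mean.

\begin{theorem}\label{qp}
Let $T=T_{k,\Omega}$ have a rotation interval with irrational endpoints
$\omega_-<\omega_+$.
\begin{enumerate}
\item[(a)] If $\omega_-$ and $\omega_+$ are noble, then $F_\theta(t)=e^{-t}$ at every
non-periodic point.
\item[(b)] Suppose that $a_{i+1}-\log_2q_i$ is unbounded above along odd $i$, which is
the case for almost every $\omega_+$. Then there are nested intervals shrinking to the
quasi-periodic point $c$ in each of which a single return time is shared by a fixed
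positive fraction of the points.
\end{enumerate}
\end{theorem}

By section 2.2, both cases occur with $k$ arbitrarily close to $1$. In case (b) the
distribution does not become continuous, so the conjecture is false as a general
statement. For almost every rotation interval this happens although the map is
topologically mixing and has an absolutely continuous invariant probability. Here
``almost every'' refers to $(\omega_-,\omega_+)$, not to $(k,\Omega)$.

\subsection{Large values of $k$}

\begin{theorem}\label{large}
For all large $k$ and all $\Omega\in\Delta_k$, the map $T_{k,\Omega}$ belongs to
$\mathcal A$ and satisfies {\rm(E)}. Thus the conclusions of Theorems \ref{main} and
\ref{acip} hold on a set of $\Omega$ whose measure tends to $1$ as $k\to\infty$.
\end{theorem}

\section{Summary and conclusions}

{\sl Mixing maps}: In the class $\mathcal A$, the exponential law at all non-periodic
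points is equivalent to the escape condition. This condition also gives the spectrum
at the periodic points and a mixing invariant density.

{\sl Quasi-periodic route}: Near the critical line the answer depends on the
arithmetic of the rotation interval. Noble endpoints give the exponential law
everywhere off the periodic orbits. The large partial quotients of a typical endpoint
destroy it at a critical point.

{\sl Strongly super-critical region}: The law holds for a proportion of the values of
$\Omega$ that tends to one.

We have not treated maps that are not mixing on the whole circle, or perturbations of
rotations whose Schwarzian derivative changes sign. Theorem~\ref{qp} also leaves a
range of arithmetic types undecided.

\section{Appendix}

Intervals are arcs of positive length, the circle included. By $\lambda U$ we mean the
arc concentric with $U$ and $\lambda$ times as long. It is taken open if $\lambda>1$,
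and equal to $S^1$ if $\lambda|U|\ge1$. We write
\[
U\to A\ \text{ if }T^nU\subset A\text{ for some }n\ge1,\qquad
U\preceq A\ \text{ if }U\subset A\text{ or }U\to A.
\]
Both relations are transitive. The letter $C$ denotes constants that depend only on
$T$ and on the parameters already fixed. \emph{Short} means shorter than a positive
constant of this kind.

Every $T\in\mathcal A$ has the following properties.
\begin{enumerate}
\item[(F1)] For each $\rho>0$ there is $N$ such that $T^nU=S^1$ whenever $|U|\ge\rho$
and $n\ge N$.
\item[(F2)] $\sup\{|U|:U\preceq A\}\to0$ as $|A|\to0$, uniformly in $A$.
\item[(F3)] Every point of period $p$ has $|DT^p|>1$.
\end{enumerate}
The first follows by compactness, and implies the second. The third holds because,
with $ST<0$, any other periodic orbit attracts an interval \cite[\S II.6]{dMvS}.

\head{Chains and distortion}
Let $A$ be open and $T^nU\subset A$, where $U$ is an interval or a point. The
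\emph{chain of $A$ along $U$} consists of the components $W_j$ of $T^{-(n-j)}A$ that
contain $T^jU$, for $0\le j\le n$. A \emph{critical visit} is an index $j<n$ such that
$W_j$ contains some $c\in\Cr$. If $W_j$ is short, it then has the form
$\{x:|Tx-Tc|<\text{const}\}$ near $c$, so that
\begin{equation}\label{sym}
B(c,|W_j|/3)\subset W_j\subset B(c,|W_j|).
\end{equation}

Let $G$ be an iterate of $T$ that is a diffeomorphism on an interval $W$. Since
$ST<0$, the function $y\mapsto|DG(G^{-1}y)|^{1/2}$ is concave on $G(W)$. This gives the
one-sided Koebe inequality. If $y_0,y\in G(W)$, and $G(W)$ extends beyond $y$, on the
side away from $y_0$, by at least $t|y-y_0|$, then
\begin{equation}\label{koebe}
|DG(G^{-1}y)|\ge\Big(\frac t{1+t}\Big)^2|DG(G^{-1}y_0)|.
\end{equation}
In particular, if $G(W)\supset\lambda I$ with $\lambda>1$, the distortion of $G$ on
$G^{-1}I$ is at most $(\lambda+1)^2/(\lambda-1)^2$.

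\begin{lemma}\label{bounded}
Let $\sigma=2^{-d}$. There are $C_0,\delta_0>0$ with the following property. If
$T^nU\subset A$, $K>1$, $K|A|<\delta_0$, and the chain of $KA$ along $U$ has at most
$d$ critical visits, then $W_0\supset C_0^{-1}K^\sigma U$.
\end{lemma}

\begin{proof}
We pull back the inclusion $W_j\supset\lambda T^jU$, starting from $j=n$ and
$\lambda=K$. Along a stretch without critical visits it persists with $\lambda/36$ in
place of $\lambda$. This is trivial for $\lambda<4$, and otherwise follows because the
distortion over $(\lambda/2)T^jU$ is at most $9$.

Since $|DT|\asymp\dist(\cdot,\Cr)$, a short interval $V$ satisfies
$|TV|\asymp|V|\sup_V\dist(\cdot,\Cr)$. Hence $T(\lambda V)\subset C\lambda^2\,TV$ for
$\lambda\ge1$. So at a critical visit the inclusion persists with $\sqrt\lambda/C$ in
place of $\lambda$. There are at most $d+1$ stretches and $d$ visits.
\end{proof}

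\head{Consequences of the escape condition}
From here until the proof that (iii) implies (i) is complete, we assume (E).

A chain with more than $d$ critical visits meets some $c\in\Cr$ twice, at times
$i<j<n$. By (\ref{sym}), $B(c,|W_i|/3)\to B(c,|W_j|)$. By (E), the ratio $|W_j|/|W_i|$
is therefore large. Using (\ref{sym}) again, we obtain the following.
\begin{quote}
(L) For every $\Lambda$, a chain of sufficiently short intervals with more than $d$
critical visits has indices $i<j<n$ with $\Lambda W_i\subset W_j$.
\end{quote}

\begin{lemma}\label{short}
For every $K>1$ there is $K'\ge K$ such that, for all short $A$, $\ U\to A$ implies
$KU\to K'A$.
\end{lemma}

\begin{proof}
Take $K'\ge K$ with $C_0^{-1}K'^\sigma\ge K$. Choose $\delta<\delta_0$ such that (L),
with $\Lambda=K'$, applies to chains of intervals shorter than $\delta$. Call $V$
\emph{admissible} if every $W\preceq V$ is shorter than $\delta$. This property passes
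from $V$ to every $W\preceq V$, and by (F2) all short intervals have it.

We show by induction on $n\ge1$ that $KU\to K'A$ whenever $T^nU\subset A$ and $K'A$ is
admissible. Consider the chain of $K'A$ along $U$. If it has at most $d$ critical
visits, Lemma~\ref{bounded} gives $T^n(KU)\subset K'A$.

Otherwise $K'W_i\subset W_j$ for some $i<j<n$, and so $K'W_i$ is admissible. Since
$T^iU\subset W_i$, we have $KU\preceq K'W_i$. This is trivial if $i=0$, and is the
induction hypothesis if $i\ge1$. Therefore $KU\preceq W_j\to K'A$.
\end{proof}

\begin{lemma}\label{long}
For every $\eta\in(0,1)$ there is $N$ with the following property. If $A$ is short,
$U\subset A$ and $T^nU\subset A$ for some $n\ge N$, then $|U|\le\eta|A|$.
\end{lemma}

\begin{proof}
Put $\eta'=\eta/36$. We first claim that there is $\delta_1>0$ such that the
following holds. If $A'$ is open, $|A'|<\delta_1$, $U'\cup T^nU'\subset A'$ and
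$|U'|\ge\eta'|A'|$, then the chain of $A'$ along $U'$ has no critical visit.

Suppose that $c\in W_j$ with $j<n$. Lemma~\ref{short} with $K=2/\eta'$ gives
\[
W_j\to A'\subset KU'\preceq K'W_j .
\]
By (\ref{sym}) and (F2), this contradicts (E) if $\delta_1$ is small. The claim
follows.

Now let $|U|>\eta|A|$, with $A$ short. Let $t$ be the largest integer such that
$2^t|A|<\delta_1/2$ and the chain of $2^tA$ along $U$ has no critical visit. By the
claim, $t\ge1$. Let $U'\supset U$ be the component of $T^{-n}(2^{t-1}A)$ containing
$U$. The distortion of $T^n$ on $U'$ is at most $9$, so
\[
|U'|\ge2^{t-1}\eta|A|/9 .
\]
Since $U'$ meets $A$, the interval $U'\cap2^{t+1}A$ satisfies the same bound. By the
claim, the chain of $2^{t+1}A$ has no critical visit either. The maximality of $t$ now
forces $2^{t+1}|A|\ge\delta_1/2$, whence $|U'|\ge\eta\delta_1/72$. As $T^nU'\ne S^1$,
property (F1) bounds $n$ in terms of $\eta$.
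\end{proof}

\begin{lemma}\label{size}
There are $b\in(0,1]$ and a function $s$ on intervals, with values in
$\{1,\frac12,\frac14,\dots\}$, such that:
\begin{enumerate}
\item[(a)] $U\preceq A$ implies $s(U)\le s(A)$;
\item[(b)] for $\lambda\ge1$ we have $s(\lambda A)\le2\lambda\,s(A)$, and also
$s(\lambda A)\ge\frac12\lambda^bs(A)$ if $\lambda A$ is short;
\item[(c)] $|A|/2\le s(A)\le C|A|^b$;
\item[(d)] for every $\Gamma$, if $A$ is short and its chain along $U$ has more than
$d$ critical visits, then $s(U)\le s(A)/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s(A)=2^{-j}$, where $j\ge0$ is the least integer for which there are intervals
\[
A_0\preceq A,\quad A_1\preceq2A_0,\quad\dots,\quad A_j\preceq2A_{j-1},\qquad A_j=S^1 .
\]
Property (a) follows from transitivity. Placing $A$ in front of a sequence for $2A$
shows that $s(2A)\le2s(A)$.

Let $L\ge2$ be the constant $K'$ of Lemma~\ref{short} for $K=2$. If $A$ is short, an
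optimal sequence has $j\ge1$, because $T$ is onto. Moreover
$A_1\preceq2A_0\preceq LA$. Dropping $A_0$ shows that $s(LA)\ge2s(A)$.

Iterating these two inequalities gives (b), with $b=\log2/\log L$. Then (c) follows
from $s\le1$ and $s(S^1)=1$. Finally, in the situation of (d), property (L) gives
\[
s(U)\le s(W_i)\le2\Lambda^{-b}s(W_j)\le2\Lambda^{-b}s(A),
\]
where $\Lambda$ is as large as we wish.
\end{proof}

\begin{lemma}\label{count}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all short $A$ and all $U$,
\[
\#\{n\ge0:T^nU\subset A\}\le C_\epsilon\,\big(s(A)/s(U)\big)^\epsilon .
\]
\end{lemma}

\begin{proof}
Fix $A$. Let $V(U)$ be the set of $n\ge0$ such that $T^nU$ meets $A$ and lies in $2A$.
Put $M(t)=\sup\{\#V(U):s(U)\ge t\}$. This is finite by (F1) and Lemma~\ref{size}(c),
and it vanishes for $t>s(2A)$.

Let $\Gamma=2^{1/\epsilon}$. Choose $K$ such that $s(KU)\ge\Gamma s(U)$ for all short
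$U$. Choose $K'\ge K$ with $C_0^{-1}K'^\sigma\ge K$, and let $N\ge1$ be given by
Lemma~\ref{long} for $\eta=1/(5K')$.

Suppose that $s(U)\ge t$ and $V(U)=\{n_1<\dots<n_p\}$. Write $U_i=T^{n_i}U$. For
$i\le p-N$, the interval $U_i\subset2A$ is mapped into $2A$ after $n_p-n_i\ge N$ steps.
By Lemma~\ref{long} we have $|K'U_i|<|A|/2$, and hence $K'U_i\subset2A$. For each such
$i$, consider the chain of $K'U_i$ along $U$.

{\bf Case 1.} The chain has at most $d$ critical visits. By Lemma~\ref{bounded},
$n_i\in V(KU)$. This can happen for at most $M(\Gamma t)$ indices.

{\bf Case 2.} The chain has more than $d$ critical visits. By Lemma~\ref{size}(d) and
(b),
\[
s(U)\le\frac{s(K'U_i)}{2K'\Gamma}\le\frac{s(U_i)}\Gamma .
\]
Therefore $p-i+1\le\#V(U_i)\le M(\Gamma t)$.

Considering the first index in Case 2, if there is one, we obtain
$p\le2M(\Gamma t)+N$. Thus $M(t)+N\le2(M(\Gamma t)+N)$. Iterate this until
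$\Gamma^jt>s(2A)$. The result is $M(t)\le2N(s(2A)/t)^\epsilon$, which proves the lemma.
\end{proof}

Apply Lemma~\ref{count} to a finite cover of the circle by short open intervals. At
most $C|U|^{-\epsilon}$ iterates of $U$ are shorter than a Lebesgue number of the
cover. By (F1), $T^nU=S^1$ for $n\ge C|U|^{-\epsilon}$. Equivalently, for every
$\beta$,
\begin{equation}\label{shrink}
T^nU\ne S^1,\ n\ge1\quad\Longrightarrow\quad|U|\le C_\beta\,n^{-\beta}.
\end{equation}
Under backward contraction, this super-polynomial shrinking is due to \cite{RLS}.

\head{The measure of preimages}
The splitting of preimages used below follows an idea of \cite{BRSS}. The initial
interval $J$ and the sum over times are kept because we need them for the returns.

\begin{lemma}\label{window}
For every $\alpha\in(0,\sigma/2]$ there is $C$ such that, for all intervals $J,A$ and
all $n_0\ge0$, $N\ge1$,
\[
\sum_{n_0\le n<n_0+N}m_J(T^{-n}A)\le C\,s(A)^\alpha\big(N+s(J)^{-\alpha}\big).
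\]
\end{lemma}

\begin{proof}
Let $K$ and $\Gamma$ be large, and let $A$ be short in terms of them. In this proof the
constants $C_\alpha$ do not depend on $K$ or $\Gamma$. Let $\mathcal Z$ be the set of
pairs $(Z,\ell)$ such that $\ell\ge1$, $Z$ is a component of $T^{-\ell}(KA)$ containing
a critical point, and $s(Z)\le s(A)/\Gamma$. Let $e_n$ be the $m_J$-measure of those
components of $J\cap T^{-n}(KA)$ that are adjacent to an endpoint of $J$. We claim that
\begin{equation}\label{split}
m_J(T^{-n}A)\le\kappa\,m_J\big(T^{-n}(KA)\big)
+\sum_{(Z,\ell)\in\mathcal Z,\ \ell\le n}m_J\big(T^{-(n-\ell)}Z\big)+e_n,
\end{equation}
where $\kappa=2^dC_0K^{-\sigma}$.

Let $W$ be a component of $T^{-n}(KA)$ that meets $J$. If $W\not\subset J$, then
$W\cap J$ is counted in $e_n$. Suppose that $W\subset J$ and that its chain has at most
$d$ critical visits. Then $W\cap T^{-n}A$ has at most $2^d$ components, and by
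Lemma~\ref{bounded} its measure is at most $\kappa|W|$. If there are more visits, let
$n-\ell$ be the $(d+1)$-th of them, counted from the end. By Lemma~\ref{size}(d) and
(b), the pair $(W_{n-\ell},\ell)$ belongs to $\mathcal Z$. This proves (\ref{split}).

We estimate the last two terms. Fix $c\in\Cr$ and a value $t$ of $s$. The intervals
$Z\ni c$ with $s(Z)=t$ are nested, and by (F1) there are finitely many. The smallest one
is mapped into $KA$ at all the corresponding times $\ell$. By Lemma~\ref{count} there
are at most $C_\alpha(Ks(A)/t)^{\alpha/2}$ such pairs. Summing over $c$ and over the
dyadic numbers $t\le s(A)/\Gamma$ gives
\begin{equation}\label{children}
\sum_{\mathcal Z}s(Z)^\alpha\le C_\alpha(K/\Gamma)^{\alpha/2}s(A)^\alpha .
\end{equation}

Next fix an endpoint of $J$, and let $U_i$ be the open subinterval of $J$ at that end
with length $2^{-i}|J|$. Since $J\subset2^{i+1}U_i$, we have
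$s(U_i)\ge2^{-i-2}s(J)$. A component counted in $e_n$ with relative length in
$(2^{-i},2^{1-i}]$ contains $U_i$. By Lemma~\ref{count}, this happens for at most
$C_\alpha(2^iKs(A)/s(J))^\alpha$ values of $n$. Hence the components of relative length
at most $2^{-i_0}$ contribute at most
\begin{equation}\label{ends}
C_\alpha\,2^{-i_0/2}\big(Ks(A)/s(J)\big)^\alpha
\end{equation}
to $\sum_ne_n$. Taking $i_0=0$ bounds the whole sum.

Now fix $K$ so that $\kappa(2K)^\alpha\le1/4$. Then fix $\Gamma$ so that the right side
of (\ref{children}) is at most $s(A)^\alpha/4$. Given $J$ and $N$, let $R_n(A)$ be the
supremum over $n_0$ of the sum in the lemma, with the terms of index greater than $n$
omitted. Put $R_{-1}=0$ and $H=N+s(J)^{-\alpha}$. For short $A$, (\ref{split}) and
(\ref{ends}) give
\[
R_n(A)\le\kappa R_n(KA)+\sum_{\mathcal Z}R_{n-1}(Z)+C_1Hs(A)^\alpha,
\]
with $C_1$ independent of $J$, $N$, $n$ and $A$. For all other $A$ we have
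$R_n(A)\le N\le C_2Hs(A)^\alpha$.

Put $C_*=\max(2C_1,C_2)$. The bound $R_n(A)\le C_*Hs(A)^\alpha$ now follows by induction
on $n$ and, for fixed $n$, on the number of enlargements by $K$ after which $A$ is no
longer short.
\end{proof}

From now on $\alpha_0=\sigma/2$ and $\gamma=b\alpha_0$, so that
$s(A)^{\alpha_0}\le C|A|^\gamma$.

\begin{lemma}\label{early}
For every $\eta>0$ there is $N$ such that, for all short $A$ and all $g\ge1$,
\[
\sum_{N\le n\le g}m_A(T^{-n}A)\le\eta\,\big(1+g\,s(A)^{\alpha_0}\big).
\]
\end{lemma}

\begin{proof}
Sum (\ref{split}) over $n$, with $J=A$ and $\alpha=\alpha_0$. By Lemma~\ref{window} and
(\ref{children}), the first two terms contribute at most
\[
C\big(K^{\alpha_0-\sigma}+(K/\Gamma)^{\alpha_0/2}\big)\big(1+g\,s(A)^{\alpha_0}\big),
\]
where $C$ is independent of $K$ and $\Gamma$. Choose $K$, and then $\Gamma$, so that the
coefficient is less than $\eta/2$. Choose $i_0$ so that (\ref{ends}) is less than
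$\eta/2$. By Lemma~\ref{long} applied to $KA$, there is $N$ such that every component
counted in $e_n$, for $n\ge N$, has relative length at most $2^{-i_0}$.
\end{proof}

\head{Proof of Theorem \ref{acip}(a) and (b)}
Let $\mathcal P_q$ be the partition of the circle into $q$ equal arcs. Let $S_q(\nu)$ be
the largest mass of a measure $\nu'\le\nu$ whose density is constant on each arc. This
is a concave function of $\nu$. We claim that for all $\epsilon,\xi>0$ there are $q$ and
$C$ such that
\begin{equation}\label{step}
\frac1N\sum_{n<N}S_q(T^n_*m_J)\ge1-\xi\qquad\text{whenever }N\ge C|J|^{-\epsilon}.
\end{equation}

Fix $\lambda$ with $(\lambda+1)^2/(\lambda-1)^2\le1+\xi/3$. Given $x\in J$ and $n$, let
$I\in\mathcal P_q$ contain $T^nx$. Call $x$ \emph{good at time $n$} if the chain of
$\lambda I$ along $x$ has no critical visit and $W_0\subset J$. The good points form
intervals that $T^n$ maps onto arcs of $\mathcal P_q$ with distortion at most $1+\xi/3$.
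So it suffices to bound the mean measure of the other points by $2\xi/3$.

Let $r_\ell$ be the largest length of a component of $T^{-\ell}(\lambda I)$, over all
$I\in\mathcal P_q$. It tends to zero as $q\to\infty$, and
$r_\ell\le C_\beta\ell^{-\beta}$ by (\ref{shrink}). A point that is not good satisfies
one of two conditions.

The first is that $T^{n-\ell}x\in B(c,r_\ell)$ for some $c\in\Cr$ and $1\le\ell\le n$. By
Lemma~\ref{window} with $\alpha\le\epsilon$, these points have mean measure at most
$C\sum_{\ell\ge1}r_\ell^{b\alpha}$, with $C$ independent of $q$. This tends to zero as
$q\to\infty$, by dominated convergence.

The second is that $x$ is within $r_n$ of $\partial J$. With
$\beta\ge\max(2,1/\epsilon)$, these points have mean measure at most
\[
\frac1N\sum_{n<N}\min\big(1,2r_n/|J|\big)\le\frac{C|J|^{-\epsilon}}N .
\]
This proves (\ref{step}).

Let $\mu$ be a weak limit point of the averages $N^{-1}\sum_{n<N}T^n_*m$. It is
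invariant. By (\ref{step}) and concavity, for each $\xi$ there is $q$ with
$S_q(\mu)\ge1-\xi$. Hence $\mu$ is absolutely continuous. Lemma~\ref{window} with
$J=S^1$ gives $\mu(A)\le C|A|^\gamma$.

Fix $q$ as in (\ref{step}) for $\epsilon=1$ and $\xi=1/5$. If $S_q(\nu)\ge1/2$, then
$\nu\ge m_I/(2q)$ for some $I\in\mathcal P_q$. By (F1), and because $DT$ is bounded,
there are $M$ and $\kappa_0\in(0,1)$, depending only on $q$, with
$T^M_*\nu\ge\kappa_0m$. Taking $\nu=\mu$ completes the proof of (a).

Let $D$ be the supremum of $\lim_n\|T^n_*\nu-T^n_*\nu'\|$ over all absolutely continuous
probabilities $\nu,\nu'$. The supremum is unchanged if we allow only finite convex
combinations of measures $m_J$. For two such combinations, (\ref{step}) gives a time $n$
at which both images have $S_q\ge1/2$. After $M$ more steps both dominate $\kappa_0m$.
Removing this common part shows that $D\le(1-\kappa_0)D$. Hence $D=0$.

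Finally, given $\epsilon$ and $\xi$, take $q$ from (\ref{step}). Choose $M'$ with
$\|T^{M'}_*m_I-\mu\|\le\xi$ for all $I\in\mathcal P_q$. At some time
$n\le C|J|^{-\epsilon}$ we have $S_q(T^n_*m_J)\ge1-\xi$, and then
$\|T^{n+M'}_*m_J-\mu\|\le2\xi$. This distance does not increase with time, so (b)
follows. \qed

\head{Loss of memory}
We derive the exponential law by separating two blocks of time with a gap, as in
\cite{GS,HSV}.

\begin{lemma}\label{memory}
For every $\xi>0$ the following holds for all large integers $p$. If $A$ is any
interval, $|J|\ge p^{-2/\gamma}$, $n\ge p+\sqrt p$ and $E$ is measurable, then
\[
\big|m_J(\{\tau_A>p\}\cap T^{-n}E)-m_J(\tau_A>p)\,\mu(E)\big|
\le\xi\,m_J(\tau_A>p)+p^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of points $T^jy$ with $y\in\Cr\cup\partial A\cup\partial J$ and
$0\le j\le p$. It has at most $(d+4)(p+1)$ elements. Fix $\lambda$ with
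$(\lambda+1)^2/(\lambda-1)^2\le1+\xi/2$. Put $q=p^Q$, where $Q$ is an integer with
$Q\gamma>4+2/\gamma$.

By Lemma~\ref{window} with $N=1$, the arcs $I\in\mathcal P_q$ for which $\lambda I$ meets
$\Sigma$ have total $T^p_*m_J$-measure at most $Cp\,q^{-\gamma}|J|^{-1}$. This is less
than $p^{-3}$ for large $p$.

For any other arc $I$, the chains of $\lambda I$ of length $p$ avoid
$\Cr\cup\partial A\cup\partial J$. So each component of $T^{-p}(\lambda I)$ is mapped
diffeomorphically onto $\lambda I$, and is either contained in $J\cap\{\tau_A>p\}$ or
disjoint from it. Hence on $I$ the image under $T^p$ of $m_J|_{\{\tau_A>p\}}$ is a
multiple of a probability within $\xi/2$ of $m_I$. By Theorem~\ref{acip}(b) with
$\epsilon=1/(4Q)$, we have $\|T^{n-p}_*m_I-\mu\|\le\xi/2$ for large $p$. Summing over $I$
gives the lemma.
\end{proof}

\head{Proof of Theorem \ref{acip}(c)}
Write $\tau=\tau_A$, $u(t)=\mu(\tau>t)$ and $h=h(A)$. The number $h$ is finite because
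$\mu$ is ergodic, by (b). Since $1-u(t)\le t\mu(A)$, we have
\begin{equation}\label{hlow}
h\ge|A|^{-\gamma}/C .
\end{equation}
Take any sequence of intervals with $|A|\to0$. Pass to a subsequence along which
$u(th)\to v(t)$ for all $t>0$. Then $v$ is non-increasing. Also $v(1)=e^{-1}$, because
the jumps of $u$ are at most $\mu(A)$.

For fixed $g$, the sets $\{\tau>t\}$ and $T^{-g}\{\tau>t\}$ differ by a set of Lebesgue
measure at most $Cg\mu(A)$, since $m\le C\mu$. Together with (b), this shows that
$m(\tau>t)-u(t)\to0$ uniformly in $t$.

Put $p=\lfloor th\rfloor$, $p'=\lfloor t'h\rfloor$ and $g=\lceil\sqrt p\,\rceil$.
Lemma~\ref{memory} with $J=S^1$ gives
\[
m\big(\{\tau>p\}\cap T^{-p-g}\{\tau>p'\}\big)\longrightarrow v(t)v(t').
\]
The set on the left contains $\{\tau>p+g+p'\}$. Therefore $v(3t)\le v(t)^2$, and
$v(0+)\le v(0+)^2$. Since $v(0+)\ge e^{-1}$, we get $v(0+)=1$. As $g=o(h)$, it follows
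that $\mu(\tau\le g)\to0$.

The same set differs from $\{\tau>(t+t')h\}$ only by points that visit $A$ during one of
two windows of at most $g$ steps. Their Lebesgue measure is at most $C\mu(\tau\le g)$.
Hence $v(t+t')=v(t)v(t')$, and so $v(t)=e^{-t}$. \qed

\head{Existence of the spectrum}
We prove that (iii) implies (i) and the formula at periodic points. Put
$g=\lceil|A|^{-\gamma/2}\rceil$. Then $g\,s(A)^{\alpha_0}\to0$, and $g=o(h)$ by
(\ref{hlow}).

Let $J\subset A$ be intervals with $|J|/|A|$ bounded below, and suppose that
$\min_J\tau\to\infty$ as $|A|\to0$. By Lemma~\ref{early}, $m_J(\tau\le g)\to0$. By
Theorem~\ref{acip}(b), $\|T^g_*m_J-\mu\|\to0$. Hence, by Theorem~\ref{acip}(c),
\begin{equation}\label{Jlaw}
m_J(\tau>th)\longrightarrow e^{-t}.
\end{equation}

{\bf Case 1: $\theta$ is not periodic.} By continuity $\min_A\tau\to\infty$, so
(\ref{Jlaw}) holds with $J=A$. In this case put $\vartheta=1$.

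{\bf Case 2: $\theta$ has least period $p$ and $A=B(\theta,r)$.} By (F3), $T^p$ increases
the distance to $\theta$ near $\theta$. On $A\cap T^{-p}A$ we have $\tau=p$, and the
relative length of this interval tends to $1-\vartheta$. On the two remaining intervals
of $A$ we have $\min\tau\to\infty$, so (\ref{Jlaw}) holds on each of them.

In both cases $m_A(\tau>th)\to\vartheta e^{-t}$ for $t>0$. It remains to control the
mean. Let $A$ be short and let $n\ge4h$. Then $u(n)\le1/20$, and $|A|\ge n^{-2/\gamma}$
by (\ref{hlow}). Lemma~\ref{memory} with $J=A$ and $\xi=1/20$ gives
\[
m_A(\tau>3n)\le m_A\big(\{\tau>n\}\cap T^{-2n}\{\tau>n\}\big)
\le\tfrac1{10}\,m_A(\tau>n)+n^{-3}.
\]
It follows that $m_A(\tau>4\cdot3^jh)\le C\,10^{-j}$ for all $j\ge0$. So the variables
$\tau/h$ are uniformly integrable, and $\langle\tau_A\rangle/h\to\vartheta$. Therefore
$F_A(t)\to\vartheta e^{-\vartheta t}$. \qed

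\head{Necessity of the escape condition}
We no longer assume (E). A critical point is not periodic, by (F3). Convergence to a
continuous distribution forces the largest atom to tend to zero. Any sequence of open
intervals containing $c$, with lengths tending to zero, has a nested subsequence. Hence
(i) implies (ii).

Suppose that (ii) holds at a critical point $c$. We prove (E) at this same point,
adapting the construction of nice sets in \cite{RL}. Given $K\ge1$, put $\eta=1/(4K)$.
Choose $\delta$ such that $\max_nm_A(\tau_A=n)\le\eta$ for all open $A\ni c$ with
$|A|<\delta$. For small $r$ put
\[
B=B(c,Kr),\qquad O_n=\bigcup_{j=0}^nT^{-j}B,
\]
and let $V_n$ be the component of $O_n$ containing $c$.

Let $X\subset V_n$ be an interval on which $\tau_B\le n$. Let $j\ge1$ be the first time
at which $T^jX$ meets $V_n$. Every $x\in X$ has $j\le\tau_B(x)\le n$, so
$T^jX\subset O_n$. Being connected, $T^jX$ lies in $V_n$. Thus $\tau_{V_n}=j$ on all of
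$X$, and
\begin{equation}\label{atom}
|X|\le\eta|V_n|\qquad\text{provided }|V_n|<\delta.
\end{equation}
The same argument, with the first time at which $T^jX$ meets $B$, gives $X\to V_{n-1}$.

We show by induction that $|V_n|\le2|B|$. The preceding remarks apply to the components
$X$ of $V_n\setminus B$, of which there are at most two. Since $X\to V_{n-1}$, property
(F2) gives $|V_n|<\delta$ if $r$ is small. Then (\ref{atom}) gives
$|V_n|\le|B|+2\eta|V_n|$, and so $|V_n|\le2|B|$.

If $T^nB(c,r)\subset B$ for some $n\ge1$, we may take $X=B(c,r)$ in (\ref{atom}). This
gives $2r\le4\eta Kr=r$, which is false. So (E) holds at $c$, and Theorem~\ref{main} is
proved. \qed

\head{Derivatives along the critical orbits}
Call $(c,n)$, with $c\in\Cr$ and $n\ge1$, a \emph{clean return of radius $R$} if
$T^{n-1}$ maps an interval around $Tc$ diffeomorphically onto $B(c',R)$ for some
$c'\in\Cr$. The next argument is essentially that of \cite{BRSS}.

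\begin{lemma}\label{clean}
There is $C_3$ with the following property for small $R$. Suppose that
$|DT^n(Tc)|\ge\Lambda\ge C_3$ for all clean returns of radius at most $2R$. If
$c,c'\in\Cr$ and $B(c,r)\to B(c',R)$, then $r\le R\sqrt{C_3/\Lambda}$.
\end{lemma}

\begin{proof}
Let $U=B(c,r)$ and $T^nU\subset B(c',R)$. In the chain of $B(c',2R)$ along $U$, let $j$
be the last critical visit, with $c''\in W_j$. Then $(c'',n-j)$ is a clean return. Put
$G=T^{n-j-1}$ on $W_{j+1}$.

Let $z\in T^jU$. By (\ref{koebe}) with $t=1/3$, we have $|DG|\ge|DG(Tc'')|/16$ between
$Tc''$ and $Tz$. Therefore
\[
|Tz-Tc''|\le\frac{48R}{|DG(Tc'')|}\le\frac{48R}{\Lambda}\,\sup_{B(c',2R)}|DT| .
\]
Since the critical points are quadratic, this gives
$T^jU\subset B(c'',R\sqrt{C_3/\Lambda})$. The new radius is at most $R$, so we may repeat
the argument with $j$ in place of $n$, until $j=0$.
\end{proof}

The constant $C_3$ depends only on the ratio of the upper and lower bounds for
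$|DT|/\dist(\cdot,\Cr)$. The smallness of $R$ is used only to keep the chains short.

Under the hypothesis of Proposition~\ref{LD}, no critical orbit meets $\Cr$ at a positive
time. So the time of a clean return tends to infinity as its radius tends to zero, and
$\Lambda$ can be taken arbitrarily large. This proves the proposition. \qed

\head{Proof of Theorem \ref{qp}}
Write $\omega=\omega_+$ and $c_n=T^nc$. Let $\Phi$ be the monotone semi-conjugacy from
$T_+$ to the rotation by $\omega$, with $\Phi(c)=0$. For $n\ge1$, the fibre over
$n\omega$ is a single point. Otherwise it would be an interval whose iterates under $T$
all avoid $P$. Hence $\Phi^{-1}(0)=P$ and $\Phi^{-1}(-n\omega)=P_n$.

Let $\eta_i$ be the distance from $q_i\omega$ to the integers. Then
$q_i\omega\equiv(-1)^i\eta_i$ and $\eta_{i-1}=a_{i+1}\eta_i+\eta_{i+1}$. Fix a large odd
$i$, and put $q=q_i$, $a=a_{i+1}$ and $x_j=|c-c_{jq}|$. The points $c_{jq}$, for
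$1\le j\le a+1$, lie to the left of $c$. We have $x_1<\dots<x_{a+1}$, and $x_{a+1}\to0$
as $i\to\infty$. The interval $P_{q_{i-1}}$ lies between $c_{(a+1)q}$ and $c_{aq}$.

The arc $(-\eta_{i-1}-\eta_i,0]$ contains no $n\omega$ with $1\le n<q$. Otherwise
$n\omega$ or $(q-n)\omega$ would be at distance less than $\eta_{i-1}$ from the integers.
So the first $q-1$ preimages of this arc under the rotation avoid $0$. It follows that
$G=T^{q-1}$ maps an interval around $c_1$ diffeomorphically onto $[c_{(a+1)q},c^*]$,
preserving orientation, with
\[
G(Tc_{jq})=c_{(j+1)q}\qquad(0\le j\le a).
\]

{\bf Part (a).} The growth of derivatives for upper maps was studied in \cite{VT}. We
need it only at clean returns. The reflection $\theta\mapsto-\theta$ exchanges the two
critical points and preserves nobility, so it suffices to treat $c$.

Let $(c,n)$ be a clean return of small radius. The orbit of $c$ avoids $P$, whose
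interior contains the other critical point. So the ball is centred at $c$, and $c_n$ lies
to the left of $c$.

No $c_j$ with $1\le j<n$ lies in $(c_n,c)$. Indeed, for the least such $j$ the maps $T^j$
and $T_+^j$ would agree on $[c_{n-j},c]$ and send it onto $[c_n,c_j]$. The chain would
then have a critical visit at time $n-j\ge1$. Thus $n$ is a time of closest return from
the left. Since $\omega$ is noble, $n=q_i$ for a large odd $i$, and $a=1$.

The image of $G$ extends to the right of $c_q$ by at least $|P|$. By (\ref{koebe}),
$DG\le4DG(c_1)$ on $T[c_q,c]$. Using $|DT(c_q)|\asymp x_1$, we obtain
\[
|P_{q_{i-1}}|\le x_2-x_1\le C\,DG(c_1)\,x_1^2\le C\,|DT^q(c_1)|\,\dist(P_{q_{i-1}},c).
\]
By (\ref{graczyk}), $|DT^q(c_1)|\to\infty$. Lemma~\ref{clean} gives (E), and
Theorem~\ref{main} applies.

{\bf Part (b).} Suppose that (E) holds at $c$. Put $\lambda_j=x_{j+1}/x_j$ for
$1\le j\le a$. Since $TB(c,x_j/2)\subset T[c_{jq},c]$, we have
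$B(c,x_j/2)\to B(c,2x_{j+1})$. Hence $\min_j\lambda_j\to\infty$ as $i\to\infty$.

Let $j\le a-2$. The mean slope of $G$ on $T[c_{(j+1)q},c_{jq}]$ is comparable to
$x_{j+2}/x_{j+1}^2$. On $T[c_{jq},c]$ it is comparable to $x_{j+1}/x_j^2$. The image of
$G$ extends to the left of $c_{(j+2)q}$ by at least $x_{j+3}-x_{j+2}\ge x_{j+2}$. By
(\ref{koebe}), the first slope is at least a quarter of the second. That is,
\[
\lambda_{j+1}\ge\lambda_j^2/C .
\]
For large $i$ and $a\ge3$, this gives $\log_2\lambda_{a-1}\ge2^{a-2}$. On the other hand
$x_{j+1}-x_1\le(1+k)^qx_j$, so $\lambda_j\le1+(1+k)^q$. Therefore
$a_{i+1}\le\log_2q_i+C$ for all large odd $i$.

Under the hypothesis of (b), condition (E) must thus fail at $c$. By the proof of
necessity, so does (ii), and this is the assertion.

Finally, for almost every $\omega$ we have $\log q_i=O(i)$, while $a_{i+1}>i\log i$ for
infinitely many odd $i$ \cite[Theorems 30 and 31]{Kh}. So the hypothesis holds almost
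everywhere. \qed

\head{Proof of Theorem \ref{large}}
For large $k$ we have $|DT|\asymp k\dist(\cdot,\Cr)$, with constants independent of $k$.
An interval whose image is not the whole circle therefore has length $O(k^{-1/2})$, so
all chains are short. Thus Lemma~\ref{clean} holds for $R\le1/10$, with $C_3$ independent
of $k$, before we know that $T\in\mathcal A$. By (\ref{takahasi}) we may take
$\Lambda=(k/2\pi)^\chi$.

Suppose that no iterate of an interval $U$ is $S^1$. Then all the $T^jU$ have length
$O(k^{-1/2})$. By (\ref{takahasi}) and Singer's theorem, all periodic orbits are
repelling, and there are no wandering intervals \cite[\S II.6 and Chapter IV]{dMvS}.
Hence infinitely many of the $T^jU$ contain a critical point.

If $c\in T^jU$ and $c'\in T^{j'}U$ with $j<j'$, then
$TB(c,|T^jU|/4)\subset T^{j+1}U$. Consequently
\[
B(c,|T^jU|/4)\to B(c',2|T^{j'}U|).
\]
For large $k$, Lemma~\ref{clean} gives $|T^{j'}U|\ge2|T^jU|$. This cannot happen
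infinitely often. So $T\in\mathcal A$, and Proposition~\ref{LD} gives (E). \qed

\begin{thebibliography}{99}

\bibitem{CdF} Z. Coelho and E. de Faria, Limit laws of entrance times for homeomorphisms
of the circle, {\it Israel J. Math.} {\bf 93}: 93 (1996).

\bibitem{HSV} M. Hirata, B. Saussol and S. Vaienti, Statistics of return times: a general
framework and new applications, {\it Commun. Math. Phys.} {\bf 206}: 33 (1999).

\bibitem{BSTV} H. Bruin, B. Saussol, S. Troubetzkoy and S. Vaienti, Return time statistics
via inducing, {\it Ergodic Theory Dynam. Systems} {\bf 23}: 991 (2003).

\bibitem{BT} H. Bruin and M. Todd, Return time statistics of invariant measures for
interval maps with positive Lyapunov exponent, {\it Stoch. Dyn.} {\bf 9}: 81 (2009).

\bibitem{AFV} H. Ayta\c c, J. M. Freitas and S. Vaienti, Laws of rare events for
deterministic and random dynamical systems, {\it Trans. Amer. Math. Soc.} {\bf 367}: 8229
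(2015).

\bibitem{FFT} A. C. M. Freitas, J. M. Freitas and M. Todd, The compound Poisson limit
ruling periodic extreme behaviour of non-uniformly hyperbolic dynamics, {\it Commun. Math.
Phys.} {\bf 321}: 483 (2013).

\bibitem{BF} D. Bansard-Tresse and J. M. Freitas, Inducing techniques for quantitative
recurrence and applications to Misiurewicz maps and doubly intermittent maps,
arXiv:2303.17320.

\bibitem{DT} M. F. Demers and M. Todd, A trichotomy for hitting times and escape rates for
a class of unimodal maps, arXiv:2309.09624.

\bibitem{BRT} N. Buri\'c, A. Rampioni and G. Turchetti, Statistics of Poincar\'e
recurrences for a class of smooth circle maps, arXiv:nlin/0312001.

\bibitem{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen and S. van Strien, Large derivatives,
backward contraction and invariant densities for interval maps, {\it Invent. Math.}
{\bf 172}: 509 (2008).

\bibitem{RL} J. Rivera-Letelier, A connecting lemma for rational maps satisfying a
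no-growth condition, {\it Ergodic Theory Dynam. Systems} {\bf 27}: 595 (2007).

\bibitem{Boy} P. L. Boyland, Bifurcations of circle maps: Arnol'd tongues, bistability and
rotation intervals, {\it Commun. Math. Phys.} {\bf 106}: 353 (1986).

\bibitem{CGP} S. Crovisier, P. Guarino and L. Palmisano, Ergodic properties of bimodal
circle maps, arXiv:1601.06807.

\bibitem{Gr} J. Graczyk, Dynamics of circle maps with flat spots, {\it Fund. Math.}
{\bf 209}: 267 (2010).

\bibitem{Tak} H. Takahasi, Asymptotic likelihood of chaos for smooth families of circle
maps, arXiv:0908.0448.

\bibitem{RLS} J. Rivera-Letelier and W. Shen, Statistical properties of one-dimensional
maps under weak hyperbolicity assumptions, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 47}:
1027 (2014).

\bibitem{dMvS} W. de Melo and S. van Strien, {\it One-Dimensional Dynamics} (Springer,
Berlin, 1993).

\bibitem{GS} A. Galves and B. Schmitt, Inequalities for hitting times in mixing dynamical
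systems, {\it Random Comput. Dynam.} {\bf 5}: 337 (1997).

\bibitem{VT} J. J. P. Veerman and F. M. Tangerman, Scalings in circle maps (I), {\it
Commun. Math. Phys.} {\bf 134}: 89 (1990).

\bibitem{Kh} A. Ya. Khinchin, {\it Continued Fractions} (University of Chicago Press,
Chicago, 1964).

\end{thebibliography}

\end{document}
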